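\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conventions}{Conventions}
\newcommand{\A}{\mathcal A}\newcommand{\B}{\mathcal B}\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}\newcommand{\OO}{\mathcal O}\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}\newcommand{\X}{\mathcal X}\newcommand{\Y}{\mathcal Y}
\newcommand{\Gm}{\mathbb G_m}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Vol}{Vol}

\title{Resolving an order while keeping its nonsingular locus}
\author{Claude}
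\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a strong resolution theorem for orders over threefolds in characteristic zero: every order has a resolution by a nonsingular order which, up to matrices, changes nothing over the nonsingular locus. In higher dimension this holds after deleting a subset of codimension three. We also prove weak factorisation for Azumaya algebras over orbifolds, and show that birational types of central simple algebras specialise.
\end{abstract}
\maketitle

\section{Introduction}

Hironaka's theorem does more than produce a smooth birational model: it leaves the smooth locus alone. This is why smooth varieties have smooth compactifications. For an order over a variety, the counterpart of smoothness is being \emph{nonsingular}, or homologically homogeneous; see \S\ref{ss:orders}. Examples are terminal orders over surfaces, noncommutative crepant resolutions, and Sklyanin algebras that are finite over their centre. Such an order may be ramified and may have a singular centre. A resolution that begins by resolving the centre and the ramification therefore alters the order at points where nothing was wrong.

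Our main result avoids this.

\begin{theorem}\label{thm:main}
Let $\A$ be an order over a quasi-projective variety $X$ in characteristic zero, nonsingular over a dense open subset $U$. Suppose $\dim X\le3$. Then there are a projective birational morphism $\pi\colon X'\to X$, a nonsingular order $\A'$ over $X'$ and an integer $m\geq1$ such that
\begin{enumerate}
\item $\pi$ is an isomorphism over $U$ and $\A'|_U=M_m(\A)|_U$;
\item the inclusion of the diagonal matrices over $U$ extends to a morphism of algebras $\pi^*(\A^{\times m})\to\A'$.
\end{enumerate}
In any dimension, the set $Z\subset U$ where $\A$ is not of orbifold type (Definition~\ref{def:orb}) is closed in $U$ of codimension at least three, and the conclusion holds whenever $Z$ is closed in $X$.
\end{theorem}

By (2), the matrix unit $e_{11}$ extends to an idempotent $e$ of $\A'$. The order $e\A'e$ dominates $\A$, and $e$ induces a Morita equivalence over $U$.

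\begin{corollary}\label{cor:comp}
Every nonsingular order over a quasi-projective variety of dimension at most three is, up to matrices, the restriction to an open subset of a nonsingular order over a projective variety.
\end{corollary}

\begin{remark}
The set $Z$ need not be empty. For the noncommutative crepant resolution of $xy=zw$ it is the vertex. In dimension at least four we fall short of the full statement, as we do not know how to keep components of $Z$ that run into $X\setminus U$. The theorem always applies after deleting those components from $U$.
\end{remark}

We also compare different resolutions, in all dimensions. Birational Azumaya algebras over proper orbifolds are related by three kinds of elementary moves (Theorem~\ref{thm:fact}), and in smooth proper families their birational types specialise (Theorem~\ref{thm:spec}).

The closest earlier result is De Deyn's \cite{DD}, who resolves any order by an Azumaya algebra over a smooth Deligne--Mumford stack. That construction modifies the singularities of the centre and of the ramification divisor, whether or not the order is nonsingular there. Over surfaces, Chan--Ingalls \cite{CI} resolve by terminal orders, and Faber--Ingalls--Okawa--Satriano \cite{FIOS}, building on \cite{RVdB}, identify tame orders of global dimension two with Azumaya algebras over stacks. Proposition~\ref{prop:codim} is the codimension two form of this identification. The higher-dimensional terminal resolutions of \cite{Na,Cetal} concern the discrepancies of a Brauer class rather than the global dimension of an order.

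Here is the idea of the proof. Outside $Z$, the order is the pushforward of an Azumaya algebra from an orbifold. We compactify the orbifold and extend the algebra, using a canonical form of De Deyn's construction. The pushforward of the extension may be singular, because some representations of the new stabilisers are missing from it. We cannot add an arbitrary generating bundle, as it need not extend to a projective module across $Z$. The key point (Lemma~\ref{lem:key}) is that all missing representations come from twisting by boundary divisors, and these twists are trivial over $U$.

Section~\ref{s:prelim} contains the preliminaries and Section~\ref{s:proof} the proof of Theorem~\ref{thm:main}. Section~\ref{s:compare} treats factorisation and specialisation.

\begin{conventions}
Everything is of finite type over a field $k$ of characteristic zero. Varieties are integral and separated. An \emph{orbifold} is a connected smooth separated Deligne--Mumford stack with trivial generic stabiliser. We write snc for simple normal crossings.
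\end{conventions}

\section{Preliminaries}\label{s:prelim}

\subsection{Stacks}
A \emph{stacky blow-up} is a blow-up of an ideal or a root stack along an effective Cartier divisor. We use two known results.

\smallskip\noindent\textbf{(R)} Let $\X$ be a reduced algebraic stack and $\U$ a dense smooth open substack. There is a sequence of blow-ups with centres outside $\U$ after which the stack is smooth and the complement of $\U$ is an snc divisor. Up to empty blow-ups, it commutes with smooth base change. If $\X$ is smooth then so are the centres, and they can be taken to have normal crossings with the total transform of a given snc divisor. See \cite[Theorems 3.35 and 3.36]{Ko}; functoriality extends these to stacks.

\smallskip\noindent\textbf{(K)} An orbifold with quasi-projective coarse space is a locally closed substack of a proper Deligne--Mumford stack with projective coarse space \cite[Theorems 4.4 and 5.3]{Kr}.

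\subsection{Orders}\label{ss:orders}
An \emph{order} is a torsion-free coherent sheaf of algebras that is generically Azumaya. An order $\A$ over a variety is \emph{nonsingular} if the variety is normal and each $\A_x$ is a maximal Cohen--Macaulay $\OO_x$-module of global dimension $\dim\OO_x$. This can be checked on strict henselisations, and it implies that $\A$ is homologically homogeneous \cite[\S2]{SVdB}.

Let $R$ be a discrete valuation ring containing $k$, with uniformiser $t$, and let $\Lambda$ be an $R$-order in a central simple algebra of degree $n$. Consider the radical idealiser chain
\[
\Lambda_0=\Lambda,\qquad \Lambda_{i+1}=\{a\mid a\rad\Lambda_i\subseteq\rad\Lambda_i\}.
\]
It increases and becomes stationary at a hereditary order $H(\Lambda)$ \cite[Theorems 39.11 and 39.14]{Re}. Since residue extensions are separable, $H(\Lambda)$ commutes with extensions of discrete valuation rings of ramification index one.

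Let $H$ be hereditary with radical $J$. After strict henselisation the algebra splits, and $H$ is the stabiliser of a lattice chain of some period $r\le n$, its \emph{ramification index}. Explicitly, there is a basis $v_1,\dots,v_n$ with weights $w_a$, taking all the values $0,\dots,r-1$, such that
\begin{equation}\label{eq:J}
(J^i)_{ab}=t^{\lceil(i+w_b-w_a)/r\rceil}R\qquad(i\ge0).
\end{equation}
Suppose $R\to S$ is an extension of discrete valuation rings of ramification index $e$ divisible by $r$, and $s$ is a uniformiser of $S$. Put
\[
B(H,S)=\sum_{i\ge0}s^{-ie/r}J^iS .
\]
By \eqref{eq:J}, after strict henselisation its $(a,b)$ entry is $s^{(w_b-w_a)e/r}S$, that is,
\begin{equation}\label{eq:B}
B(H,S)=\End_S\Big(\bigoplus_a Ss^{-w_ae/r}v_a\Big).
\end{equation}
Hence $B(H,S)$ is an Azumaya $S$-order containing $H$. If $S=R[s]/(s^r-t)$, its ring of $\mu_r$-invariants is $H$.

\subsection{Canonical Azumayafication}
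The next proposition follows the plan of \cite[Theorem 1.1]{DD} and removes the choices made there.

\begin{proposition}\label{prop:azu}
Let $\A$ be an order of degree $n$ over a reduced algebraic stack $\X$. There are a sequence of stacky blow-ups $\pi\colon\X'\to\X$ with $\X'$ smooth, an Azumaya algebra $\B$ over $\X'$, and a morphism $\pi^*\A\to\B$. Both morphisms are isomorphisms over the locus where $\X$ is smooth and $\A$ is Azumaya, and the construction commutes with smooth base change.
\end{proposition}

\begin{proof}
Apply (R) to this locus and replace $\A$ by its pullback modulo torsion. Now $\X$ is smooth and $\A$ is Azumaya outside an snc divisor. Take the $n!$-th root along each component; the resulting stack is smooth. Let $\B_1$ be the reflexive order over it that equals $\A$ off the divisor and, on smooth charts, has stalk $B(H(\A_\eta),S)$ above each generic point $\eta$ of the divisor. It receives a morphism from the pullback of $\A$ and is Azumaya in codimension one.

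By purity of the Brauer group, smooth locally $\B_1=\End(M)$ with $M$ reflexive of rank $n$. The module $M$ is unique up to twisting by a line bundle. The ideals
\[
\mathcal I=\operatorname{im}\big(\textstyle\bigwedge^nM\otimes(\det M)^{-1}\to\OO\big)
\]
are unchanged by such twists, so they descend to a global ideal. It is trivial where $M$ is locally free. Let $f$ be its blow-up.

Local generators of $M$ define a rational map to a Grassmannian whose Pl\"ucker coordinates generate $\mathcal I$. On the blow-up this map is a morphism, and the universal quotient pulls back to $M'=f^*M/\mathrm{torsion}$. Thus $M'$ is locally free; this is the flattening of Rossi and Villamayor \cite{Vil}. As a subalgebra of the generic algebra, $\End(M')$ does not depend on the choice of $M$. These algebras therefore descend to an Azumaya algebra receiving a morphism from $f^*\B_1$. Apply (R) once more and pull back. Every step has the two stated properties.
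\end{proof}

\subsection{Full Azumaya algebras}
Let $\B$ be an Azumaya algebra over an orbifold $\X$ with coarse space $p\colon\X\to X$. Over the strict henselisation $R$ of $X$ at a point, $\X$ becomes $[\Spec S/G]$. Here $S$ is regular and strictly henselian, and the finite group $G$ acts faithfully on $S$ and trivially on its residue field.

The algebra becomes $\End_S(E)$, where $E$ is a module over a crossed product $\Gamma=S*_cG$ and is free over $S$. The cocycle $c$ may be taken with values in roots of unity. By Maschke's theorem $E\cong S\otimes V$ for a $c$-projective representation $V$ of $G$. The pushforward $p_*\B$ becomes $\End_\Gamma(E)$.

\begin{definition}\label{def:orb}
We call $\B$ \emph{full} at this point if $V$ contains every irreducible $c$-projective representation of $G$. Equivalently, $E$ is a progenerator of $\Gamma$. An order is \emph{of orbifold type} at a point if its strict henselisation is $\End_\Gamma(E)$ for some such $S$, $G$, $c$ and a progenerator $E$.
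\end{definition}

The ring $\Gamma$ has global dimension $\dim S$, and $\End_\Gamma(E)$ is an $R$-summand of $\End_S(E)$. So \emph{if $\B$ is full, then $p_*\B$ is nonsingular}. By Frobenius reciprocity, the condition on $V$ passes to subgroups of $G$. Hence fullness is an open condition.

\begin{lemma}\label{lem:key}
Let $D=D_1+\dots+D_l$ be an snc divisor on an orbifold $\X$, and let $\B$ be an Azumaya algebra that is full outside $D$. Let $N$ be a common multiple of the orders of the stabilisers, and put
\[
\F=\bigoplus_{0\le a_1,\dots,a_l<N}\OO(a_1D_1+\dots+a_lD_l).
\]
Then $\B\otimes\End(\F)$ is full everywhere.
\end{lemma}

\begin{proof}
Use the local description above. Let $\chi_i$ be the character of $G$ on the fibre of $\OO(D_i)$, and put $K=\bigcap_i\ker\chi_i$.

The components $D_i$ through our point have equations $f_i\in S$ that are eigenvectors for $G$. Complete them to a regular system of parameters by elements $g_j$ spanning a $G$-stable subspace. The group $K$ acts trivially on the residue field and on the cotangent space of $S/(g_j)_j$, hence on this whole ring. As the $f_i$ are regular parameters of it, its generic point $y$ lies outside $D$. So $K$ is a subgroup of the stabiliser of $y$. Fullness at $y$ now shows that $V|_K$ contains every irreducible $c$-projective representation of $K$.

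The group $G/K$ is abelian and the $\chi_i$ generate its character group. Thus the fibre of $\F$ contains the regular representation of $G/K$. The representation attached to $\B\otimes\End(\F)$ therefore contains $\operatorname{Ind}_K^G(V|_K)$. By Frobenius reciprocity this contains every irreducible $c$-projective representation of $G$.
\end{proof}

\subsection{Nonsingular orders in codimension two}
Let $\A$ be nonsingular over $U$. At each prime divisor $D$ it is hereditary, with a ramification index $r_D$. By Ingalls--Yasuda \cite{IY}, the pair $(U,\Delta)$ with $\Delta=\sum(1-1/r_D)D$ is Kawamata log terminal.

\begin{proposition}\label{prop:codim}
The set $U_0\subseteq U$ where $\A$ is of orbifold type is open, and its complement has codimension at least three. There are an orbifold $\U$ with coarse space $p\colon\U\to U_0$ and a full Azumaya algebra $\B$ over $\U$ with $p_*\B=\A|_{U_0}$.
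\end{proposition}

\begin{proof}
By a \emph{chart} we mean a dominant quasi-finite morphism from a smooth variety to $U$ with ramification index $r_D$ along every divisor above $D$. By Abhyankar's lemma and purity of the branch locus, the normalised fibre product of two charts is \'etale over both. As in \cite[Proposition 2.8]{Vi}, the charts therefore form an atlas of an orbifold $\U_1$. Its coarse space is the union $U_1\subseteq U$ of their images.

Clearly $U_1$ contains all points of codimension at most one. Let $R$ be the strict henselisation at a point of codimension two. The index one cover of $K_U+\Delta$ ramifies to order $r_D$ along $D$. It is Gorenstein and log terminal, so regular or a Du Val singularity \cite[\S\S4.2 and 5.2]{KM}. It thus has a regular cover that is \'etale in codimension one. Spreading out gives a chart at our point.

Let $\B$ be the reflexive order over $\U_1$ whose stalks at codimension one points of charts are the algebras $B(\A_D,S)$. By \eqref{eq:B} it is Azumaya and full in codimension one. Also $p_*\B=\A|_{U_1}$, since both sides are reflexive and agree in codimension one.

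Where $\B$ is Azumaya and full, $\A$ is of orbifold type. Conversely, suppose that a strict henselisation of $\A$ is $\End_\Gamma(E)$ with $E$ a progenerator. At a height one prime of $S$ with inertia group $\mu_e$, all characters of $\mu_e$ occur in $E$. Comparing with \eqref{eq:J} and \eqref{eq:B} gives $e=r_D$ and $\End_S(E)=B(\A_D,S)$ there. So $S$ comes from a chart, on which $\B=\End_S(E)$. Hence $U_0$ is the open subset of $U_1$ over which $\B$ is Azumaya and full, and we take $\U=\U_1|_{U_0}$.

It remains to see that $U_0$ contains each point of codimension two. There $\B$ is locally free, being reflexive. The determinant of $\B\otimes\B^{\mathrm{op}}\to\End(\B)$ is a unit in codimension one, so $\B$ is Azumaya. Write $\Lambda=\End_\Gamma(E)$ for the strict henselisation of $\A$, and let $P=S\otimes V'$ with $V'$ an irreducible $c$-projective representation.

The $\Lambda$-module $\Hom_\Gamma(E,P)$ is maximal Cohen--Macaulay. As $\Lambda$ is nonsingular, it is projective \cite[Proposition 2.17]{IW}. So the source of the evaluation map
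\[
\Hom_\Gamma(E,P)\otimes_\Lambda E\longrightarrow P
\]
is a summand of a sum of copies of $E$. This map of free $S$-modules is an isomorphism in codimension one, where $E$ is a progenerator. It is therefore an isomorphism, and $V'$ occurs in $V$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s:proof}

By Proposition~\ref{prop:codim}, $Z=U\setminus U_0$ is closed in $U$ of codimension at least three. If $\dim X\le3$ it is a finite set of closed points, hence closed in $X$. So we only assume that $Z$ is closed in $X$. Let $(\U,\B)$ be as in that proposition. We construct the resolution over $X\setminus Z$ and put $Z$ back at the end.

\subsection*{Step 1}
We compactify $\U$ over $X\setminus Z$. By (K), $\U$ is locally closed in a proper Deligne--Mumford stack $\W$ with projective coarse space $W$. There is a blow-up of $X\setminus Z$, with centre outside $U_0$, on which $U_0\to W$ extends to a morphism \cite[I, 5.7.12]{RG}. The centre lies in $X\setminus U$. So this blow-up extends to a blow-up $X_1\to X$ that is an isomorphism over $U$.

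Put $X_1^\circ=X_1\setminus Z$, and let $\X_1$ be the reduced closure of $\U$ in $X_1^\circ\times_W\W$. The immersion $\U\to U_0\times_W\W$ is proper, hence closed. Thus $\X_1\to X_1^\circ$ is proper and quasi-finite, and its restriction over $U_0$ is $\U$.

\subsection*{Step 2}
We extend $\B$. Let $j\colon\U\to\X_1$ be the inclusion. The pullback of $\A$ maps to $j_*\B$. Choose a coherent subsheaf $L\subseteq j_*\B$ with $L|_\U=\B$. Replacing $L$ by $\A L$, we may assume it is stable under left multiplication by $\A$. Put
\[
\C=\{b\in j_*\B\mid bL\subseteq L\}.
\]
This is a quasi-coherent subsheaf of $\End(L)$, hence coherent. So $\C$ is an order which restricts to $\B$ and contains the image of $\A$.

Apply Proposition~\ref{prop:azu} to $(\X_1,\C)$, and then (R) to the open substack $\U$. Neither changes $(\U,\B)$. We obtain an orbifold $\X$, proper over $X_1^\circ$, in which $\U$ is the complement of an snc divisor $D$. The algebra $\B$ extends to an Azumaya algebra $\overline\B$ over $\X$ that receives a morphism from the pullback of $\A$.

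\subsection*{Step 3}
We return to schemes. Let $\F$ be the bundle of Lemma~\ref{lem:key}, let $m$ be its rank, and let $q\colon\X\to X^\circ$ be the coarse space. By that lemma,
\[
\A^\circ=q_*\big(\overline\B\otimes\End(\F)\big)
\]
is nonsingular. The bundle $\F$ is a sum of $m$ line bundles, each canonically trivial over $\U$. Hence $\A^\circ|_{U_0}=M_m(\A)|_{U_0}$. The inclusion $\OO^{\times m}\subseteq\End(\F)$ gives a morphism from the pullback of $\A^{\times m}$ to $\A^\circ$, which over $U_0$ is the inclusion of the diagonal matrices.

\subsection*{Step 4}
Glue $(X^\circ,\A^\circ)$ and $(U,M_m(\A))$ along $U_0$ to obtain $(X',\A')$. Both pieces are nonsingular, and (1) and (2) hold.

It remains to check projectivity. Each blow-up used above has a relatively ample divisor lying over $X\setminus U$, and a multiple of it descends to the coarse space. Root stacks do not change coarse spaces, and the coarse space of $\X_1$ is finite over $X_1^\circ$. So $X^\circ\to X\setminus Z$ has a relatively ample Cartier divisor lying over $X\setminus U$. It extends by zero to $X'$, and $X'\to X$ is projective. \qed

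\begin{proof}[Proof of Corollary~\ref{cor:comp}]
Embed the variety as an open subset of a projective one, extend the order by the formula for $\C$ in Step 2, and apply Theorem~\ref{thm:main}.
\end{proof}

\section{A comparison of different resolutions}\label{s:compare}

We use weak factorisation for orbifolds, due to Harper and Bergh--Rydh \cite{Ha,BR} and based on \cite{AT}.

\smallskip\noindent\textbf{(F)} Let $\Y\to\X$ be a proper morphism of orbifolds that is an isomorphism over a dense open $\U$ with snc complement in both. Then $\Y$ and $\X$ are connected, through orbifolds proper over $\X$, by blow-ups in smooth centres, roots along smooth divisors, and their inverses. The centres lie in the complement of $\U$, which stays snc, and have normal crossings with it.
\smallskip

Algebras need one more move. Let $D$ be a smooth divisor and $I\subset\B|_D$ a nonzero right ideal that is a subbundle. The \emph{elementary transform} of $\B$ is the left order of the preimage of $I$ in $\B$. Locally $\B=\End(E)$, the ideal corresponds to a subbundle of $E|_D$, and the transform is $\End(E'')$ for the preimage $E''\subset E$ of that subbundle. It is Azumaya, with the same Brauer class.

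\begin{theorem}\label{thm:fact}
Let $\B$ and $\B'$ be Azumaya algebras over proper orbifolds $\X$ and $\X'$, and suppose the two pairs agree over a common dense open substack $\U$. Then they are connected by blow-ups in smooth centres, roots along smooth divisors, elementary transformations, and their inverses. In the first two moves the algebra is pulled back. No move changes anything over $\U$.
\end{theorem}

\begin{proof}
By (R) we may assume $\U$ has snc complement in both. Let $\Y$ be obtained by applying (R) to the normalisation of $\X\times\X'$ in $\U$. Using (F) for $\Y\to\X$ and $\Y\to\X'$, we reduce to $\X=\X'$.

\'Etale locally $\B=\End(E)$ and $\B'=\End(E')$. They are identified through a generic isomorphism $g\colon E'\dashrightarrow E$, unique up to a rational function. Let $I_j$ be the fractional ideal of $j\times j$ minors of $g$. The ideals $I_j(I_j^{**})^{-1}$ are independent of all choices, so they are globally defined. They are trivial over $\U$. Principalise their product with the ideal of $\X\setminus\U$ by blow-ups in smooth centres \cite[Theorem 3.35]{Ko}.

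Now every $I_j$ is invertible. So locally some entry of $g$ divides all the others, and by induction $g$ has a Smith normal form. Rescaling $g$, we find a basis $(v_i)$ of $E$ with
\[
E'=\bigoplus_i\OO g_iv_i,\qquad g_1=1,\quad g_i\mid g_{i+1}.
\]
The effective divisors $F_j=\operatorname{div}(g_{j+1}/g_j)$ are globally defined and supported on the snc divisor $\X\setminus\U$. If they all vanish, then $\B=\B'$.

Otherwise let $D$ be a component of some $F_j$, and put
\[
E''=(E\cap g_j^{-1}E')+E(-D)=\bigoplus_{i\le j}\OO v_i\oplus\bigoplus_{i>j}\OO(-D)v_i .
\]
The first expression shows that the algebras $\End(E'')$ glue. The second shows that they form an elementary transform of $\B$. Replacing $\B$ by it replaces $F_j$ by $F_j-D$ and keeps the other $F_i$. We conclude by induction.
\end{proof}

Our last result adapts the Burnside volume of Kontsevich--Tschinkel \cite{KT}; for orbifolds without algebras see \cite{KrT}.

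\begin{theorem}\label{thm:spec}
Let $k$ be algebraically closed and let $0$ be a closed point of a smooth curve $C$. Let $\B$ and $\B'$ be Azumaya algebras over orbifolds $\X$ and $\X'$ that are smooth and proper over $C$, with fibres $\X_0$ and $\X_0'$ that are orbifolds. If the generic stalks of $\B$ and $\B'$ are isomorphic as $k(C)$-algebras, then those of $\B|_{\X_0}$ and $\B'|_{\X'_0}$ are isomorphic as $k$-algebras.
\end{theorem}

\begin{proof}
Shrink $C$ so that $0$ has an equation $t$. Consider an orbifold $\Y$ over $C$, with a Brauer class, such that $\operatorname{div}(t)=\sum m_iE_i$ has snc support. For $I\ne\emptyset$ let $E_I^\circ$ be the locus lying on exactly the $E_i$ with $i\in I$. Let $T_I\to E_I^\circ$ be the product of the $\Gm$-torsors of the $\OO(E_i)$, $i\in I$. The leading term of $t$ defines a morphism $T_I\to\Gm$, and we pull the Brauer class back to $T_I$. Put
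\[
\Vol(\Y)=\sum_{I\neq\emptyset}(-1)^{|I|-1}[T_I].
\]
This lies in the free abelian group on birational classes of smooth irreducible Deligne--Mumford stacks with a morphism to $\Gm$ and a Brauer class; we sum over components.

We claim the moves in (F) preserve $\Vol$. A root along $E_i$ does not change $T_I$ for $i\in I$. For other $I$, and for roots along other divisors, it changes $T_I$ birationally.

Consider the blow-up of a connected centre $Q$, and put $J=\{i\mid Q\subseteq E_i\}$. If $J=\emptyset$, all $T_I$ change birationally. Otherwise the exceptional divisor $E_*$ is a new component. The new strata have indices $\{*\}\cup I'\cup I''$, with $I'\subseteq J$ and $I''\cap J=\emptyset$. Let $\mathcal N$ be the normal bundle of $Q$ in $\bigcap_{i\in J}E_i$.

The torsor of $\OO(E_*)$ consists of the nonzero normal vectors to $Q$. Using this, $T_{\{*\}\cup I'\cup I''}$ is birational to the total space of $\mathcal N$ over the old $T_{J\cup I''}|_Q$, compatibly with the morphism to $\Gm$ and the Brauer class. The only exception is $\mathcal N=0$ and $I'=J$, when it is empty.

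If $\mathcal N\ne0$, the alternating sum over $I'$ vanishes and the old strata change birationally. If $\mathcal N=0$, that sum is $(-1)^{|J|+|I''|-1}[T_{J\cup I''}|_Q]$, which is exactly the term destroyed by the blow-up. This proves the claim.

The hypothesis identifies $(\X,\B)$ and $(\X',\B')$ over a dense open substack lying over $C\setminus\{0\}$. Apply (R), relative to the special fibres, and then (F) to a common resolution over $C$, as in the previous proof. On the common resolution the two Brauer classes agree, since they agree generically. Hence $\Vol(\X)=\Vol(\X')$.

This says that $\X_0\times\Gm$ and $\X_0'\times\Gm$ are birational over $\Gm$, compatibly with the Brauer classes. Restricting to a general $k$-point of $\Gm$ gives a birational map $\X_0\dashrightarrow\X_0'$ matching the Brauer classes. The two central simple algebras have the same degree, so they are isomorphic.
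\end{proof}

\begin{thebibliography}{SVdB}
\bibitem[AT]{AT} D. Abramovich, M. Temkin, \emph{Functorial factorization of birational maps for qe schemes in characteristic 0}, Algebra Number Theory 13 (2019).
\bibitem[BR]{BR} D. Bergh, D. Rydh, \emph{Functorial destackification and weak factorization of orbifolds}, arXiv:1905.00872.
\bibitem[C+]{Cetal} D. Chan et al., \emph{The minimal model program for b-log canonical divisors and applications}, Math. Z. 303 (2023).
\bibitem[CI]{CI} D. Chan, C. Ingalls, \emph{The minimal model program for orders over surfaces}, Invent. Math. 161 (2005).
\bibitem[DD]{DD} T. De Deyn, \emph{A stacky resolution of singularities for orders by Azumaya algebras}, arXiv:2606.05137.
\bibitem[FIOS]{FIOS} E. Faber, C. Ingalls, S. Okawa, M. Satriano, \emph{On stacky surfaces and noncommutative surfaces}, arXiv:2206.13359.
\bibitem[Ha]{Ha} A. Harper, \emph{Factorization for stacks and boundary complexes}, arXiv:1707.07955.
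\bibitem[IW]{IW} O. Iyama, M. Wemyss, \emph{Maximal modifications and Auslander--Reiten duality for non-isolated singularities}, Invent. Math. 197 (2014).
\bibitem[IY]{IY} C. Ingalls, T. Yasuda, \emph{Log centres of noncommutative crepant resolutions are Kawamata log terminal: remarks on a paper of Stafford and Van den Bergh}.
\bibitem[KM]{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.
\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Lectures on resolution of singularities}, Princeton Univ. Press, 2007.
\bibitem[Kr]{Kr} A. Kresch, \emph{On the geometry of Deligne--Mumford stacks}, Proc. Sympos. Pure Math. 80 (2009).
\bibitem[KrT]{KrT} A. Kresch, Yu. Tschinkel, \emph{Birational types of algebraic orbifolds}, Sb. Math. 212 (2021).
\bibitem[KT]{KT} M. Kontsevich, Yu. Tschinkel, \emph{Specialization of birational types}, Invent. Math. 217 (2019).
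\bibitem[Na]{Na} B. Nanayakkara, \emph{Terminal resolutions of Brauer pairs}, arXiv:1101.0868.
\bibitem[Re]{Re} I. Reiner, \emph{Maximal orders}, Academic Press, 1975.
\bibitem[RG]{RG} M. Raynaud, L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971).
\bibitem[RVdB]{RVdB} I. Reiten, M. Van den Bergh, \emph{Two-dimensional tame and maximal orders of finite representation type}, Mem. Amer. Math. Soc. 80 (1989).
\bibitem[SVdB]{SVdB} J. T. Stafford, M. Van den Bergh, \emph{Noncommutative resolutions and rational singularities}, Michigan Math. J. 57 (2008).
\bibitem[Vi]{Vi} A. Vistoli, \emph{Intersection theory on algebraic stacks and on their moduli spaces}, Invent. Math. 97 (1989).
\bibitem[Vil]{Vil} O. Villamayor, \emph{On flattening of coherent sheaves and of projective morphisms}, J. Algebra 295 (2006).
\end{thebibliography}
\end{document}
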